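\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathscr H}
\newcommand{\K}{\mathscr K}
\newcommand{\M}{\mathcal M}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\dg}{\mathfrak D}
\newcommand{\be}{\infty}
\newcommand{\ri}{{\rm i}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp estimates for functions of noncommuting contractions]
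{Sharp Lipschitz type estimates for functions of noncommuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge2$ and every $p\in(0,\be]$, we find all Besov classes
$B^s_{\be,q}(\T^d)$ that give a Lipschitz type estimate in $\bS_p$ for
functions of $d$ noncommuting contractions or unitary operators. For pairs and
$p>2$, the largest such class is $B^{3/2-1/p}_{\be,p'}$. For triples and
$1\le p\le2$, it is $B^{3/2}_{\be,1}$. We solve the same problem for H\"older
type estimates, and we exhibit a Lipschitz function, analytic in the bidisk,
that admits no Lipschitz type estimate in any $\bS_p$. This confirms two
conjectures of Aleksandrov and Peller and answers, in the scale $B^s_{\be,q}$,
their question on optimal conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}
\label{In}

Our aim is to determine how smooth a function $f$ on $\T^d$ must be for the map
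$$
\bT=(T_1,\dots,T_d)\mapsto
f(\bT)=\sum_j\widehat f(j)\,T_1^{j_1}\cdots T_d^{j_d}
$$
to be Lipschitz in the Schatten--von Neumann (quasi)norm of $\bS_p$. No
commutativity is assumed. Two settings are treated together: either $f$ is
analytic and the $T_k$ are contractions, or $f$ need not be analytic and the
$T_k$ are unitary. The inequality in question is
\begin{equation}
\label{Lip}
\|f(\bT)-f(\bR)\|_{\bS_p}\le
\const\|f\|_{B^s_{\be,q}}\max_{1\le k\le d}\|T_k-R_k\|_{\bS_p}.
\end{equation}

For one unitary operator, Peller showed that $B^1_{\be,1}$ suffices if
$p\ge1$ \cite{Pe1} and that $B^{1/p}_{\be,p}$ suffices if $p<1$ \cite{Pe2}.
Aleksandrov, Nazarov and Peller \cite{ANP} found that $B^1_{\be,1}$ still works
for noncommuting pairs of self-adjoint or unitary operators, provided that
$1\le p\le2$.

The work closest to ours is the paper \cite{AP2} by Aleksandrov and Peller. Its
main result, Theorem 4.9, is \eqref{Lip} for pairs of contractions with $s=q=1$
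and $1\le p\le2$. That paper also shows that the result breaks down for $p>2$;
in fact, its Lemma 7.2 forces $s\ge3/2-1/p$. The negative result was
strengthened in \cite{AP3}, where for $2<p<\be$ an $\bS_p$ perturbation is found
that produces an increment outside $\bS_p$. Commutator versions of the positive
and negative results of \cite{AP2}, again for $B^1_{\be,1}$, appeared recently in
\cite{AP4}. For triples of self-adjoint operators, $B^1_{\be,1}$ is insufficient
for every $p\ge1$, see \cite{Pe3}.

Three problems were left open in \cite[\S\,8]{AP2}. The authors conjectured that
$B^1_{\be,1}$ is insufficient for triples of contractions, and that the Lipschitz
class is insufficient for pairs even in $\bS_2$. They also asked for optimal
conditions that ensure Lipschitz or H\"older type estimates for a given $p$.

To state our main result, we put $p'=p/(p-1)$, $\be'=1$, and
$$
s(d,p)\df
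\begin{cases}
\frac{d+1}2-\frac1p,&2\le p\le\be,\\[.1cm]
\frac d2,&1\le p\le2,\\[.1cm]
\frac1p,&0<p\le1,\ d=2,\\[.1cm]
\frac d2+\frac2p-2,&\frac23\le p\le1,\ d\ge3,\\[.1cm]
\frac d2+1+\big\lceil\frac d2\big\rceil\big(\frac1p-\frac32\big),
&0<p\le\frac23,\ d\ge3,
\end{cases}
$$
$$
q(p)\df
\begin{cases}
p',&2<p\le\be,\\
1,&1\le p\le2,\\
p,&0<p\le1.
\end{cases}
$$

\begin{thm}
\label{main}
Let $d\ge2$, $s>0$ and $0<p,q\le\be$. Suppose that
\begin{equation}
\label{cond}
s>s(d,p),\qquad\text{or}\qquad s=s(d,p)\ \text{ and }\ q\le q(p).
\end{equation}
Then \eqref{Lip} holds for all $f\in(B^s_{\be,q})_+(\T^d)$ and all $d$-tuples of
contractions with $T_k-R_k\in\bS_p$. If the tuples are unitary, it holds for all
$f\in B^s_{\be,q}(\T^d)$.

Conversely, if \eqref{Lip} holds for all analytic polynomials and all tuples of
unitary matrices, then \eqref{cond} is satisfied.
\end{thm}

The sufficiency for $d=2$ and $1\le p\le2$ is the result of \cite{AP2} and
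\cite{ANP} quoted above. For pairs and $p>2$, we obtain
$$
\|f(T_1,T_2)-f(R_1,R_2)\|_{\bS_p}\le
\const\|f\|_{B^{3/2-1/p}_{\be,p'}}\max_{k=1,2}\|T_k-R_k\|_{\bS_p},
$$
and neither index can be improved. Since $s(3,p)\ge3/2$ for all $p$, the
conjecture on triples is true.

Observe that $q(p)$ jumps at $p=2$. For $2<p<\be$, estimating the dyadic pieces
of $f$ separately gives only $q=1$. To reach $q=p'$, we have to show that one
perturbation cannot be close to extremal on many scales at once. This is the
main difficulty, and it is resolved by a matrix inequality of Hardy type proved
in \S\,\ref{Hardy}.

In \S\,\ref{Bes} and \S\,\ref{calc} we introduce Besov classes and the functional
calculus. The sufficiency of \eqref{cond} is proved in \S\,\ref{small} for
$p\le2$ and in \S\,\ref{large} for $p>2$; the proof also gives commutator
estimates. Necessity is proved in \S\,\ref{sharp}. H\"older type estimates and the
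conjecture on Lipschitz functions are the subject of \S\,\ref{Hold}, and
\S\,\ref{open} lists two remaining questions.

Hilbert spaces are separable, and $\bS_\be$ is the space of bounded operators.
Constants may depend on $d$ and on the exponents, but never on the functions,
the operators or the dimension. A trigonometric polynomial has {\it degree at
most $m$} if its spectrum lies in $[-m,m]^d$. Whenever a degree bound $m\ge1$ is
given, we write $\mu=2m+1$.

\section{\bf Besov classes on the torus}
\label{Bes}

Fix a nonnegative $w\in C^\be(\R)$ supported in $[1/2,2]$ such that
$w(x)+w(x/2)=1$ on $[1,2]$. Define polynomials $W_n$ on $\T^d$ by
$\widehat W_n(j)=w(2^{-n}|j|)$ for $n\ge1$ and
$\widehat W_0=1-\sum_{n\ge1}\widehat W_n$. The polynomial $f_n\df f*W_n$ has degree
at most $2^{n+1}$. For $s>0$ and $0<q\le\be$, the class $B^s_{\be,q}(\T^d)$ is
defined by the condition
$$
\|f\|_{B^s_{\be,q}}\df
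\big\|\{2^{ns}\|f_n\|_{L^\be}\}_{n\ge0}\big\|_{\ell^q}<\be.
$$
For such $f$ the series $\sum f_n$ converges to $f$ uniformly. The subspace
$(B^s_{\be,q})_+(\T^d)$ consists of the {\it analytic} functions, i.e., those with
spectrum in $\Z_+^d$.

Under condition \eqref{cond}, $B^s_{\be,q}$ embeds continuously in
$B^{s(d,p)}_{\be,q(p)}$. Thus sufficiency has to be proved only for the latter
class.

The norms $\|W_n\|_{L^1}$ are bounded. Therefore, if $\varphi_n$ has spectrum in
$[2^n,2^{n+1})^d$ and $\|\varphi_n\|_{L^\be}\le1$, then for finite sums
\begin{equation}
\label{lac}
\Big\|\sum_na_n\varphi_n\Big\|_{B^s_{\be,q}}
\le\const\big\|\{2^{ns}a_n\}\big\|_{\ell^q}.
\end{equation}

\section{\bf The functional calculus and divided differences}
\label{calc}

{\bf 3.1. Functions of noncommuting operators.}
For polynomials, $f(\bT)$ is given by the formula in \S\,\ref{In}. The following
estimate lets us go further.

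\begin{lem}
\label{rowcol}
Let $H$ be a matrix-valued trigonometric polynomial of degree at most $m$ in
$l\ge1$ variables. Let $T_1,\dots,T_l$ be unitary and let $Q_0,\dots,Q_l$ be
bounded operators. Then
$$
\Big\|\sum_j\widehat H(j)\otimes Q_0T_1^{j_1}Q_1\cdots T_l^{j_l}Q_l\Big\|
\le\mu^{(l-1)/2}\sup_{z\in\T^l}\|H(z)\|\prod_{i=0}^l\|Q_i\|.
$$
If $H$ is analytic, the $T_i$ may be arbitrary contractions.
\end{lem}

\Pf We may assume that $\|Q_i\|=1$. Write
$H(z)=\sum_\alpha z_1^{\alpha_1}\cdots z_{l-1}^{\alpha_{l-1}}H_\alpha(z_l)$. Our
operator is the product of a row of $\mu^{l-1}$ contractions, the column
$\{H_\alpha(T_l)\}_\alpha$, and $I\otimes Q_l$. The row has norm at most
$\mu^{(l-1)/2}$. By the spectral theorem, applied to $T_l$ or to its unitary
dilation \cite{SNF}, the square of the norm of the column is at most
$$
\sup_{\tau\in\T}\Big\|\sum_\alpha H_\alpha(\tau)^*H_\alpha(\tau)\Big\|.
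$$
The last sum is the mean value of $H^*H$ over the first $l-1$ variables. $\bl$

\medskip

Consequently, in both settings the series
$$
f(\bT)\df\sum_{n\ge0}f_n(\bT)
$$
converges absolutely in the operator norm if $f\in B^{(d-1)/2}_{\be,1}$. Since
$s(d,p)\ge d/2$, this covers all classes that satisfy \eqref{cond}. For $d=2$ and
$f\in(B^1_{\be,1})_+$, this is the definition used in \cite{AP2}.

\medskip

{\bf 3.2. Divided differences.}
Let $g$ be a trigonometric polynomial of degree at most $m$ in one variable. Then
$(\dg g)(\zeta,\tau)=(g(\zeta)-g(\tau))/(\zeta-\tau)$ also has degree at most $m$.
The matrix $\Gamma_g$ of its Fourier coefficients is the direct sum of the Hankel
matrices $\{\widehat g(a+b+1)\}_{a,b\ge0}$ and $\{-\widehat g(a+b+1)\}_{a,b<0}$.
Hence
\begin{equation}
\label{Hank}
\|\Gamma_g\|\le\|g\|_{L^\be}\qquad\text{and}\qquad
\|(\dg g)(\zeta,\cdot)\|^2_{L^2}\le\mu\|g\|_{L^\be}^2,\quad\zeta\in\T.
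\end{equation}
To get the second inequality, apply the symmetric matrix $\Gamma_g$ to the vector
$\{\zeta^a\}_{|a|\le m}$. Hankel matrices play the same role in
\cite[\S\,4]{AP2}.

Now let $f$ be a trigonometric polynomial on $\T^d$ and let $1\le k\le d$. Put
$$
\Phi(z_0,\dots,z_d)\df
\frac{f(z_0,\dots,z_{k-1},z_{k+1},\dots,z_d)-f(z_0,\dots,z_{k-2},z_k,\dots,z_d)}
{z_{k-1}-z_k}.
$$
Given unitary operators $S_0,\dots,S_d$ (or contractions, if $f$ is analytic), we
define
$$
\Lambda_f(X)\df\sum_j\widehat\Phi(j)\,
S_0^{j_0}\cdots S_{k-1}^{j_{k-1}}\,X\,S_k^{j_k}\cdots S_d^{j_d}.
$$
Let $\Lambda_f^{[k]}$ denote this map for
$(S_0,\dots,S_d)=(T_1,\dots,T_k,R_k,\dots,R_d)$. For a bounded operator $Q$,
$$
\Lambda^{[k]}_f(T_kQ-QR_k)=\sum_j\widehat f(j)\,T_1^{j_1}\cdots T_{k-1}^{j_{k-1}}
\big(T_k^{j_k}Q-QR_k^{j_k}\big)R_{k+1}^{j_{k+1}}\cdots R_d^{j_d}.
$$
Summing over $k$, we get
\begin{equation}
\label{tele}
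f(\bT)Q-Qf(\bR)=\sum_{k=1}^d\Lambda_f^{[k]}(T_kQ-QR_k).
\end{equation}
Thus our task is to estimate $\Lambda_f$ on $\bS_p$.

\begin{lem}
\label{red}
Fix $f$, $k$ and $p\in(0,\be]$. Suppose that
$\|\Lambda_f(X)\|_{\bS_p}\le C\|X\|_{\bS_p}$ whenever the space is
finite-dimensional and the $S_i$ are unitary. Then the same inequality holds for
arbitrary unitary $S_i$ and, if $f$ is analytic, for arbitrary contractions.
\end{lem}

\Pf Unitary operators $S_i$ are strong limits, together with their adjoints, of
unitary operators $S_{i,N}\oplus I$, where the $S_{i,N}$ act on the span of the
first $N$ vectors of an orthonormal basis. Compress $X$ to the same subspace. The
corresponding operators tend strongly to $\Lambda_f(X)$, and $\|\cdot\|_{\bS_p}$
is lower semicontinuous under strong convergence.

If the $S_i$ are contractions on $\h$, take a unitary dilation of $S_i$ on
$\h\oplus\K_i$ and extend it by the identity to
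$\h\oplus\K_0\oplus\dots\oplus\K_d$. Replace $X$ with $X\oplus0$. In each product
in the definition of $\Lambda_f$, a component sent to $\K_i$ by the $i$th factor
cannot be returned to $\h$ by the other factors. Hence the compression of the new
operator to $\h$ is $\Lambda_f(X)$. $\bl$

\medskip

In all estimates of $\Lambda_f$ below we therefore assume that {\it the $S_i$ are
unitary matrices}.

\medskip

{\bf 3.3. A formula for the trace.}
Let $f$ have degree at most $m$. We separate the two outer variables:
$$
\Phi(z)=\sum_{\alpha\in[-m,m]^{d-1}}
\Phi_\alpha(z_0,z_d)\,z_1^{\alpha_1}\cdots z_{d-1}^{\alpha_{d-1}}.
$$
As $d\ge2$, at least one of $z_{k-1}$, $z_k$ is among $z_1,\dots,z_{d-1}$.
Integrating $|\Phi|^2$ first in that variable and using \eqref{Hank}, we obtain
\begin{equation}
\label{sq}
\sum_\alpha|\Phi_\alpha(\zeta,\tau)|^2\le\mu\|f\|_{L^\be}^2,\qquad\zeta,\tau\in\T.
\end{equation}
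For matrices $X$ and $Y$, put
$$
X_\alpha\df S_1^{\alpha_1}\cdots S_{k-1}^{\alpha_{k-1}}X
S_k^{\alpha_k}\cdots S_{d-1}^{\alpha_{d-1}},\qquad
Y_\alpha\df\sum_{a,b}\widehat\Phi_\alpha(a,b)\,S_d^bYS_0^a.
$$
Then
\begin{equation}
\label{tr}
\trace\big(Y\Lambda_f(X)\big)=\sum_\alpha\trace(Y_\alpha X_\alpha).
\end{equation}

\section{\bf Lipschitz type estimates for $p\le2$}
\label{small}

\begin{thm}
\label{poly}
Let $0<p\le2$ and let $f$ be a trigonometric polynomial on $\T^d$ of degree at
most $m$. Then
$$
\|\Lambda_f(X)\|_{\bS_p}\le\mu^{s(d,p)}\|f\|_{L^\be}\|X\|_{\bS_p}.
$$
\end{thm}

\Pf Assume that $\|f\|_{L^\be}=1$.

Let $p=2$. In eigenbases of $S_0$ and $S_d$, the entries of $Y_\alpha$ are those of
$Y$ multiplied by values of $\Phi_\alpha$. By \eqref{sq},
$\sum\|Y_\alpha\|^2_{\bS_2}\le\mu\|Y\|^2_{\bS_2}$. Since
$\sum\|X_\alpha\|^2_{\bS_2}=\mu^{d-1}\|X\|^2_{\bS_2}$, formula \eqref{tr} gives the
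bound $\mu^{d/2}$.

Let $p=1$. As in \cite{ANP} and \cite{AP2}, we permute the factors cyclically:
$$
\trace\big(Y\Lambda_f(X)\big)=
\trace\Big(X\sum_{|a|,|b|\le m}S_k^b\,G_{ba}\,S_{k-1}^a\Big),
$$
where
$$
G_{ba}=\sum_{j:\ j_{k-1}=a,\ j_k=b}\widehat\Phi(j)\,
S_{k+1}^{j_{k+1}}\cdots S_d^{j_d}\,Y\,S_0^{j_0}\cdots S_{k-2}^{j_{k-2}}.
$$
Regard $f$ as a function $g$ of its $k$th variable. Then $H=\Gamma_g$ is a matrix
polynomial in the other $d-1$ variables, and $\|H(z)\|\le1$ by \eqref{Hank}.
Lemma \ref{rowcol} shows that the block matrix $\{G_{ba}\}$ has norm at most
$\mu^{(d-2)/2}\|Y\|$. The row $\{S_k^b\}$ and the column $\{S_{k-1}^a\}$ have norm
$\mu^{1/2}$, so we again get $\mu^{d/2}$. Complex interpolation now covers
$1<p<2$.

Let $p<1$. By the Schmidt expansion and the subadditivity of
$\|\cdot\|^p_{\bS_p}$, it suffices to consider $X=(\cdot,v)u$ with unit vectors
$u$ and $v$; for one variable this reduction is used in \cite{Pe2}. We have
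$\Lambda_f(X)=\mathcal U\Gamma\mathcal V^*$, where $\mathcal U$ has the $\mu^k$ unit
columns $S_0^{j_0}\cdots S_{k-1}^{j_{k-1}}u$, $\mathcal V$ has the $\mu^{d+1-k}$
unit columns $(S_k^{j_k}\cdots S_d^{j_d})^*v$, and $\Gamma$ is the
$\mu^k\times\mu^{d+1-k}$ matrix with entries $\widehat\Phi(j)$. By \eqref{sq},
$\|\Gamma\|_{\bS_2}^2\le\mu$. Therefore
$$
\|\Lambda_f(X)\|_{\bS_{2/3}}
\le\|\mathcal U\|_{\bS_2}\|\Gamma\|_{\bS_2}\|\mathcal V\|_{\bS_2}\le\mu^{d/2+1},
\qquad\rank\Lambda_f(X)\le\mu^{\lceil d/2\rceil}.
$$
We also know that $\|\Lambda_f(X)\|_{\bS_1}\le\mu^{d/2}$. It remains to apply
H\"older's inequality to the singular values of $L=\Lambda_f(X)$ in the
appropriate form:
\begin{align*}
\|L\|_{\bS_p}&\le(\rank L)^{1/p-1}\|L\|_{\bS_1}&&\text{if }d=2,\\
\|L\|_{\bS_p}&\le\|L\|_{\bS_1}^{3-2/p}\|L\|_{\bS_{2/3}}^{2/p-2}
&&\text{if }d\ge3,\ p\ge2/3,\\
\|L\|_{\bS_p}&\le(\rank L)^{1/p-3/2}\|L\|_{\bS_{2/3}}
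&&\text{if }d\ge3,\ p\le2/3.\quad\bl
\end{align*}

\medskip

{\bf Proof of sufficiency in Theorem \ref{main} for $p\le2$.}
Apply Theorem \ref{poly}, Lemma \ref{red} and \eqref{tele} with $Q=I$ to each
$f_n$. Then sum over $n$, using the subadditivity of
$\|\cdot\|_{\bS_p}^{q(p)}$. $\bl$

\section{\bf A matrix inequality of Hardy type}
\label{Hardy}

For nonnegative matrices $A$ and $Z$, consider the quantity
$$
F(A,Z)\df\|A^{1/2}Z^{1/2}\|_{\bS_1},
$$
known as fidelity. We need Alberti's formula \cite{Al}:
\begin{equation}
\label{Alb}
F(A,Z)=\frac12\inf_{D>0}\big(\trace AD+\trace ZD^{-1}\big).
\end{equation}
The inequality $\le$ is Cauchy--Schwarz. For invertible $A$ and $Z$, equality is
attained at $D=A^{-1/2}(A^{1/2}ZA^{1/2})^{1/2}A^{-1/2}$, and the general case
follows by adding $\varepsilon I$. By \eqref{Alb}, $F$ is jointly concave and
increases in each argument. It does not change if both arguments are conjugated
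by the same unitary matrix.

\begin{thm}
\label{key}
Let $2<p<\be$. Let $A_0$ and $Z_0$ be nonnegative matrices, let $G_n$, $n\ge0$, be
unitary matrices, and put
$$
A_{n+1}=A_n+G_n^*A_nG_n,\qquad Z_{n+1}=\tfrac12\big(Z_n+G_n^*Z_nG_n\big).
$$
Then
$$
\Big(\sum_{n\ge0}\big(2^{-n/p'}F(A_n,Z_n)\big)^p\Big)^{1/p}
\le\const\|A_0^{1/2}\|_{\bS_{p'}}\|Z_0^{1/2}\|_{\bS_p}.
$$
\end{thm}

The proof uses quantitative forms of two classical facts: $\trace A^t$ is
subadditive for $t<1$ and convex for $t>1$. Both forms are obtained by expanding
in two eigenbases, as in the usual proof of Klein's inequality.

\begin{lem}
\label{subadd}
Let $1/2<t<1$ and $0<\kappa<1/2$. Let $A$ and $B$ be positive definite, $C=A+B$,
and $\Delta=\trace(A^t+B^t-C^t)$. Then $\Delta\ge0$ and
$$
\big\|A^{t\kappa}-A^{1/2}C^{-1/2}C^{t\kappa}\big\|_{\bS_{1/\kappa}}
\le\const\Delta^\kappa.
$$
\end{lem}

\Pf We have $\Delta=\Delta_A+\Delta_B$, where $\Delta_A=\trace(A^t-AC^{t-1})$ and
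$\Delta_B$ is defined likewise. Choose orthonormal bases with $Au_i=a_iu_i$ and
$Cv_j=c_jv_j$. Put $\omega_{ij}=a_i^t|(u_i,v_j)|^2$ and $x_{ij}=a_i/c_j$. Since
$C^{-1}\le A^{-1}$,
$$
\sum\omega_{ij}(1-x_{ij})=\trace A^{t+1}(A^{-1}-C^{-1})\ge0.
$$
Let $\theta=1-t$. As $0<2\theta<1$, we have
$x^\theta\le1-2\theta+2\theta\sqrt x$ for $x>0$, which means that
$1-x^\theta\ge\theta(1-x)+\theta(1-\sqrt x)^2$. Thus
\begin{equation}
\label{def}
\Delta_A=\sum\omega_{ij}(1-x_{ij}^\theta)
\ge\theta\sum\omega_{ij}(1-\sqrt{x_{ij}})^2.
\end{equation}
By symmetry $\Delta_B\ge0$, and so $0\le\Delta_A\le\Delta$.

Consider $\Psi(z)=A^{tz}-A^{1/2}C^{-1/2}C^{tz}$ in the strip $0\le\re z\le1/2$. On
the line $\re z=0$ we have $\|\Psi(z)\|\le2$, because $A^{1/2}C^{-1/2}$ is a
contraction. On the line $\re z=1/2$,
$$
\|\Psi(z)\|_{\bS_2}^2=\sum\omega_{ij}|1-x_{ij}^\zeta|^2,
\qquad\zeta=\tfrac12-tz,\quad\re\zeta=\tfrac\theta2.
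$$
The identity $x^\zeta-1=\zeta\int_1^xy^{\zeta-1}dy$ gives
$$
|1-x^\zeta|\le\frac{2|\zeta|}\theta|1-x^{\theta/2}|
\le\frac{2|\zeta|}\theta|1-\sqrt x|.
$$
By \eqref{def}, $\|\Psi(z)\|_{\bS_2}\le\const|1+z|\Delta^{1/2}$ on this line. Apply
the three lines theorem for Schatten--von Neumann norms \cite[Ch.~III]{GK} to
$\Psi(z)/(1+z)$. At $z=\kappa$ it yields
$\|\Psi(\kappa)\|_{\bS_{1/\kappa}}\le\const(\Delta^{1/2})^{2\kappa}$. $\bl$

\begin{lem}
\label{convex}
Let $2<p<\be$. Let $A$ and $B$ be positive definite and let $C=(A+B)/2$. Then
$$
\|A^{1/2}-C^{1/2}\|_{\bS_p}^p\le\const\trace\big(A^{p/2}+B^{p/2}-2C^{p/2}\big).
$$
\end{lem}

\Pf Put $r=p/2$. The trace on the right equals $E_A+E_B$, where
$$
E_A=\trace\big(A^r-rAC^{r-1}+(r-1)C^r\big)
$$
and $E_B$ is defined likewise. The function $x^r-rx+r-1$ is positive on
$[0,\be)\setminus\{1\}$, has a zero of order exactly two at $1$, and is asymptotic
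to $x^r$ at infinity. Hence it is at least $c(x^{r/2}-1)^2$ for some $c=c(r)>0$.
With eigenbases of $A$ and $C$ denoted as before, we get
$$
E_A\ge c\sum|(u_i,v_j)|^2\big(a_i^{r/2}-c_j^{r/2}\big)^2
=c\|A^{p/4}-C^{p/4}\|^2_{\bS_2}.
$$
Similarly, $E_B\ge0$. The Birman--Koplienko--Solomyak inequality \cite{BKS} (see
also \cite{An}) says that
$\|P^\theta-Q^\theta\|_{\bS_{2/\theta}}\le\|P-Q\|_{\bS_2}^\theta$ for $P,Q\ge0$ and
$0<\theta<1$. We finish by taking $P=A^{p/4}$, $Q=C^{p/4}$ and $\theta=2/p$. $\bl$

\medskip

{\bf Proof of Theorem \ref{key}.}
Put $t=p'/2\in(1/2,1)$. We may assume that $A_0$ and $Z_0$ are invertible and that
$\trace A_0^t=\trace Z_0^{p/2}=1$. By the two lemmas, the numbers
$$
\delta_n=2^{-n}\trace A_n^t-2^{-n-1}\trace A_{n+1}^t,\qquad
\varepsilon_n=\trace Z_n^{p/2}-\trace Z_{n+1}^{p/2}
$$
are nonnegative. It follows that
$$
2^{-n}\trace A_n^t\le1,\qquad\trace Z_n^{p/2}\le1,\qquad
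\sum\delta_n\le1,\qquad\sum\varepsilon_n\le1.
$$
Define
$$
\kappa=\max\Big\{\frac1p,\ \frac12-\frac1p\Big\},\qquad\frac1\rho=\kappa+\frac1p.
$$
Then $1/p\le\kappa<1/2$ and $1<\rho\le2$. Put
$$
V_n=(2^{-n}A_n^t)^\kappa,\qquad\tau_n=\|V_nZ_n^{1/2}\|_{\bS_\rho}.
$$
We have $\|V_n\|_{\bS_{1/\kappa}}\le1$ and
$2^{-n/p'}A_n^{1/2}=(2^{-n}A_n^t)^{1/p'-\kappa}V_n$. Since
$(1/p'-\kappa)+1/\rho=1$, H\"older's inequality gives
$$
2^{-n/p'}F(A_n,Z_n)\le\tau_n\le1.
$$
So it is enough to bound $\{\tau_n\}$ in $\ell^p$.

Fix $n$, and write $A_n'$, $V_n'$, $Z_n'$ for $G_n^*A_nG_n$, $G_n^*V_nG_n$,
$G_n^*Z_nG_n$. Put
$$
K=A_n^{1/2}A_{n+1}^{-1/2},\qquad K'=(A_n')^{1/2}A_{n+1}^{-1/2},\qquad
Q=V_{n+1}Z_{n+1}^{1/2}.
$$
Lemma \ref{subadd}, in which now $\Delta=2^{n+1}\delta_n$, and Lemma \ref{convex}
give
$$
\|V_n-2^\kappa KV_{n+1}\|_{\bS_{1/\kappa}}\le\const\delta_n^\kappa,\qquad
\|Z_n^{1/2}-Z_{n+1}^{1/2}\|_{\bS_p}\le\const\varepsilon_n^{1/p}.
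$$
We insert these bounds into the identity
$$
V_nZ_n^{1/2}=2^\kappa KQ+(V_n-2^\kappa KV_{n+1})Z_{n+1}^{1/2}
+V_n\big(Z_n^{1/2}-Z_{n+1}^{1/2}\big).
$$
The same bounds and the same identity hold with $V_n'$, $Z_n'$, $K'$ in place of
$V_n$, $Z_n$, $K$, and the $\bS_\rho$ norm of the left-hand side is again $\tau_n$.
Hence
$$
\tau_n\le2^\kappa\min\big\{\|KQ\|_{\bS_\rho},\|K'Q\|_{\bS_\rho}\big\}+\eta_n,
\qquad\eta_n=\const\big(\delta_n^\kappa+\varepsilon_n^{1/p}\big).
$$

Since $\rho/2\le1$, the quasinorm of $\bS_{\rho/2}$ is superadditive on nonnegative
matrices. (Pass to an eigenbasis $\{e_i\}$ of the sum, and use the reverse
Minkowski inequality together with
$\sum(Pe_i,e_i)^{\rho/2}\ge\trace P^{\rho/2}$ for $P\ge0$.) As $K^*K+K'^*K'=I$, this
gives
$$
\|KQ\|^2_{\bS_\rho}+\|K'Q\|^2_{\bS_\rho}\le\|Q^*Q\|_{\bS_{\rho/2}}=\tau_{n+1}^2.
$$
We arrive at the recursive inequality
$$
\tau_n\le\gamma\tau_{n+1}+\eta_n,\qquad\gamma=2^{\kappa-1/2}<1.
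$$
The sequence $\{\tau_n\}$ is bounded, so $\tau_n\le\sum_{j\ge0}\gamma^j\eta_{n+j}$.
Finally, $\|\{\eta_n\}\|_{\ell^p}\le\const$ because $\kappa p\ge1$. $\bl$

\section{\bf Lipschitz type estimates for $p>2$}
\label{large}

\begin{thm}
\label{end}
Let $2<p\le\be$ and let $f=\sum_{n=0}^N\varphi_n$, where $\varphi_n$ is a
trigonometric polynomial on $\T^d$ of degree at most $2^{n+1}$. Then
$$
\|\Lambda_f(X)\|_{\bS_p}\le\const
\big\|\{2^{ns(d,p)}\|\varphi_n\|_{L^\be}\}\big\|_{\ell^{p'}}\|X\|_{\bS_p}.
$$
\end{thm}

For a unitary matrix $S$, put
$$
\M_m^S(Z)\df\frac1{2m+1}\sum_{|c|\le m}S^{-c}ZS^c.
$$
We use the following special case of the noncommutative maximal ergodic theorem
of Junge and Xu \cite[Theorem 4.1]{JX}. It is obtained by applying that theorem
to the map $Z\mapsto S^*ZS$ and to its inverse.

\medskip

{\it Let $1<r<\be$. For every unitary matrix $S$ and every $Z\ge0$, there is a
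matrix $Z^\sharp$ such that $\M_m^S(Z)\le Z^\sharp$ for all $m$ and
$\|Z^\sharp\|_{\bS_r}\le c_r\|Z\|_{\bS_r}$, where $c_r$ depends only on $r$.}

\medskip

For $r=\be$ the same holds trivially, with $Z^\sharp=\|Z\|I$. We also need an
estimate for the matrices $Y_\alpha$ of Subsection 3.3.

\begin{lem}
\label{aver}
Let $f$ have degree at most $m$ and let $U=S_0$. Then
$$
\M_m^U\Big(\sum_\alpha Y_\alpha^*Y_\alpha\Big)
\le\|f\|^2_{L^\be}\sum_{|c|\le2m}U^{-c}Y^*YU^c.
$$
\end{lem}

\Pf Given a vector $x$, put $y_c=YU^cx$ for $|c|\le2m$ and $y_c=0$ otherwise. For
$|c|\le m$,
$$
Y_\alpha U^cx=\sum_{a,b}\widehat\Phi_\alpha(a,b)\,S_d^b\,y_{a+c}.
$$
Considered for all $c\in\Z$, the right-hand side is a convolution operator
applied to $\{y_c\}$. The values of its symbol are the columns
$\{\Phi_\alpha(\zeta,S_d)\}_\alpha$, $\zeta\in\T$. By \eqref{sq}, their norms are at
most $\mu^{1/2}\|f\|_{L^\be}$. Parseval's identity now gives
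$$
\sum_{|c|\le m}\sum_\alpha\|Y_\alpha U^cx\|^2
\le\mu\|f\|^2_{L^\be}\sum_{|c|\le2m}\|YU^cx\|^2.\quad\bl
$$

\medskip

{\bf Proof of Theorem \ref{end}.}
Applying the maximal theorem $k-1$ times with $r=p/2$, we find $Z_0\ge0$ such that
$\|Z_0^{1/2}\|_{\bS_p}\le\const\|X\|_{\bS_p}$ and
\begin{equation}
\label{maj}
\M_m^{S_1}\cdots\M_m^{S_{k-1}}(XX^*)\le Z_0\qquad\text{for all }m.
\end{equation}
If $k=1$, we simply take $Z_0=XX^*$.

Fix a matrix $Y$ and put $U=S_0$, $A_0=Y^*Y$ and $G_n=U^{(-2)^n}$. Define $A_n$ and
$Z_n$ by the recursion in Theorem \ref{key}. Then
$$
A_n=\sum_{c\in I_n}U^{-c}Y^*YU^c,\qquad Z_n=2^{-n}\sum_{c\in I_n}U^{-c}Z_0U^c,
$$
where $I_0=\{0\}$ and $I_{n+1}=I_n\cup(I_n+(-2)^n)$. By induction, $I_n$ consists of
$2^n$ consecutive integers. Since $I_{n+2}$ contains $(-2)^n$ and $(-2)^{n+1}$, it
contains all integers $c$ with $|c|\le2^n$.

Now fix $n$, let $m=2^{n+1}$, and form $X_\alpha$ and $Y_\alpha$ for the polynomial
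$\varphi_n$. Put $B=\sum Y_\alpha^*Y_\alpha$. By \eqref{maj},
$\sum X_\alpha X_\alpha^*\le\mu^{d-1}Z_0$. For every $D>0$ we have
$$
2|\trace(Y_\alpha X_\alpha)|\le
\trace(Y_\alpha^*Y_\alpha D)+\trace(X_\alpha X_\alpha^*D^{-1}).
$$
Hence \eqref{tr} and \eqref{Alb} imply that
$$
\big|\trace\big(Y\Lambda_{\varphi_n}(X)\big)\big|\le\mu^{(d-1)/2}F(B,Z_0)
\le\mu^{(d-1)/2}F\big(\M_m^U(B),\M_m^U(Z_0)\big).
$$
The last step uses the concavity and unitary invariance of $F$. The set $I_{n+4}$
contains all $c$ with $|c|\le2m$. Thus
$\M_m^U(B)\le\|\varphi_n\|^2_{L^\be}A_{n+4}$ by Lemma \ref{aver}, and
$\M_m^U(Z_0)\le4Z_{n+4}$. As $s(d,p)=(d-1)/2+1/p'$, we obtain
$$
\big|\trace\big(Y\Lambda_{\varphi_n}(X)\big)\big|
\le\const2^{ns(d,p)}\|\varphi_n\|_{L^\be}\,\beta_{n+4},
\qquad\beta_n\df2^{-n/p'}F(A_n,Z_n).
$$

For $p<\be$, Theorem \ref{key} gives
$\|\{\beta_n\}\|_{\ell^p}\le\const\|Y\|_{\bS_{p'}}\|X\|_{\bS_p}$. This is also true
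for $p=\be$. Indeed, $\|Z_n\|\le\|Z_0\|$, while $\|A_n^{1/2}\|_{\bS_1}$ is the trace
norm of the column $\{YU^c\}_{c\in I_n}$ and so is at most $2^n\|Y\|_{\bS_1}$. We
sum over $n$ by H\"older's inequality and take the supremum over $Y$ in the unit
ball of $\bS_{p'}$. $\bl$

\medskip

{\bf Proof of sufficiency in Theorem \ref{main} for $p>2$.}
Apply Theorem \ref{end}, Lemma \ref{red} and \eqref{tele} with $Q=I$ to
$\sum_{n\le N}f_n$. Then let $N\to\be$ and use the lower semicontinuity of the
norm. $\bl$

\medskip

{\bf Remark.} We could have kept an arbitrary bounded $Q$ in \eqref{tele}. Thus,
under condition \eqref{cond} and in both settings,
$$
\|f(\bT)Q-Qf(\bR)\|_{\bS_p}\le
\const\|f\|_{B^s_{\be,q}}\max_k\|T_kQ-QR_k\|_{\bS_p}.
$$
For $d=2$, $1\le p\le2$ and $\bT=\bR$, this is the commutator estimate of
\cite{AP4}.

\section{\bf Sharpness of both indices}
\label{sharp}

Fix $N\ge3$. Let $\h$ have an orthonormal basis $\{e_j\}$, $0\le j<2^{N+1}$. Let
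$S$ be the cyclic shift, $Se_j=e_{j+1}$, and let $P=(\cdot,e_0)e_0$. For
$3\le n\le N$, denote by $\h_n$ the span of the $e_j$ with $2^n\le j<2^{n+1}$. In
this section $n$ always runs over this range, and $c$ denotes positive constants
independent of $n$ and $N$.

The next lemma develops the construction of \cite[\S\,7]{AP2}, from which we take
the use of bases with inner products of constant modulus and of Fej\'er type
kernels. The additional feature is that one tuple and one vector serve all
scales simultaneously.

\begin{lem}
\label{constr}
Let $l\ge2$. There exist a unitary tuple $\bU=(U_1,\dots,U_l)$ on $\h$ with
$U_1=S^*$ and polynomials $g_n$ with spectrum in $[2^n,2^{n+1})^l$ and
$\|g_n\|_{L^\be}\le1$ such that:

{\em(i)} $\widehat g_n(j)\,(U_1^{j_1}\cdots U_l^{j_l}e_0,e_0)\ge0$ for all $j$;

{\em(ii)} $(g_n(\bU)e_0,e_0)\ge c\,2^{n(l-1)/2}$;

{\em(iii)} the operator
$B_n\df\sum_j\widehat g_n(j)\,U_2^{j_2}\cdots U_l^{j_l}PU_1^{j_1}$ vanishes on
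$\h_n^\perp$, has range in $\h_n$, and satisfies
$\|B_n\|_{\bS_p}\ge c\,2^{n((l-3)/2+1/p)}$ for $0<p<1$.
\end{lem}

\Pf Fix $n$. Put $M=2^n$ and $J=[M,2M)\cap\Z$, and let $\Pi$ be the group of $M$th
roots of unity. The vectors $b^{(1)}_\xi=M^{-1/2}\sum_{j\in J}\xi^je_j$, $\xi\in\Pi$,
form an orthonormal basis of $\h_n$. Repeated discrete Fourier transforms produce
orthonormal bases $\{b^{(i)}_\xi\}_{\xi\in\Pi}$, $2\le i\le l$, with
$|(b_\eta^{(i+1)},b_\xi^{(i)})|=M^{-1/2}$. Define unitary operators on $\h_n$ by
$$
U_ib_\xi^{(i)}=\xi b_\xi^{(i)}\quad(1<i<l),\qquad
We_j=M^{-1/2}\sum_{\xi\in\Pi}\xi^jb_\xi^{(l)}\quad(j\in J).
$$
Do this for every $n$, and let these operators fix $e_0,\dots,e_7$. Finally, put
$U_1=S^*$ and $U_l=WSW^*$, so that $U_l^je_0=We_j$.

For $j\in J^l$, expansion in the bases $b^{(i)}$ gives
\begin{align*}
\gamma_j\df(U_1^{j_1}\cdots U_l^{j_l}e_0,e_0)
&=\big(U_2^{j_2}\cdots U_{l-1}^{j_{l-1}}We_{j_l},e_{j_1}\big)\\
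&=\frac1M\sum_{\xi\in\Pi^l}\xi^j\prod_{i=1}^{l-1}
\big(b^{(i+1)}_{\xi_{i+1}},b^{(i)}_{\xi_i}\big)
=M^{-(l+1)/2}\sum_{\xi\in\Pi^l}\theta(\xi)\xi^j,
\end{align*}
where $|\theta(\xi)|=1$. Let $\lambda(j)=\max\{0,1-|2j/M-3|\}$ and
$K(z)=M^{-1}\sum_{j\in J}\lambda(j)z^j$. Then $Mz^{-3M/2}K(z)$ is a Fej\'er kernel
of degree less than $M$, whence $\sum_{\xi\in\Pi}|K(z\bar\xi)|=1$ on $\T$. Put
$$
g_n(z)=\sum_{\xi\in\Pi^l}\overline{\theta(\xi)}\prod_{i=1}^lK(z_i\bar\xi_i).
$$
Then $\|g_n\|_{L^\be}\le1$, the spectrum of $g_n$ lies in $J^l$, and there
$$
\widehat g_n(j)=M^{-(l-1)/2}\,\overline{\gamma_j}\,\lambda(j_1)\cdots\lambda(j_l).
$$
This proves (i).

For fixed $j_2,\dots,j_{l-1}$, the matrix $\{\gamma_j\}_{j_1,j_l\in J}$ is unitary.
There are at most $M/4$ points of $J$ at which $\lambda<1/4$. If we delete the
corresponding rows and columns, the sum of the remaining $|\gamma_j|^2$ is at least
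$M/2$. Since $\sum\lambda(j)=M/2$, we get
$$
(g_n(\bU)e_0,e_0)=\sum_j\widehat g_n(j)\gamma_j
\ge M^{-(l-1)/2}\Big(\frac M2\Big)^{l-2}\frac M{32},
$$
which is (ii).

The first two claims of (iii) are visible from the formula
$$
B_n=\sum_{j_2,\dots,j_{l-1}}U_2^{j_2}\cdots U_{l-1}^{j_{l-1}}W
\sum_{j_1,j_l\in J}\widehat g_n(j)\,(\cdot,e_{j_1})e_{j_l}.
$$
By the Cauchy--Schwarz inequality, it also gives
$\|B_n\|_{\bS_2}\le M^{(l-2)/2}\|g_n\|_{L^2}$. Moreover,
$\trace B_n=(g_n(\bU)e_0,e_0)$. So $B=M^{-(l-3)/2}B_n$ satisfies
$\|B\|_{\bS_1}\ge cM$ and $\|B\|_{\bS_2}\le M^{1/2}$. H\"older's inequality
$\|B\|_{\bS_1}^{2-p}\le\|B\|_{\bS_p}^p\|B\|_{\bS_2}^{2-2p}$ now shows that
$\|B\|_{\bS_p}\ge cM^{1/p}$. $\bl$

\medskip

{\bf Proof of necessity in Theorem \ref{main}.}
Suppose that \eqref{Lip} holds for analytic polynomials and unitary matrices. We
show that for all $a_n\ge0$,
\begin{equation}
\label{seq}
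\big\|\{2^{ns(d,p)}a_n\}\big\|_{\ell^{q(p)}}
\le\const\big\|\{2^{ns}a_n\}\big\|_{\ell^q}
\end{equation}
with a constant independent of $N$. This clearly implies \eqref{cond}.

In each case below, $f=\sum a_n\varphi_n$ is as in \eqref{lac}, and $\bT(t)$ is a
unitary tuple in which one entry has the form $Ve^{\ri tD}$, $D=D^*$, and the
others are constant. Let $L$ be the derivative of $f(\bT(t))$ at $t=0$. By
\eqref{Lip} and \eqref{lac},
\begin{equation}
\label{der}
\|L\|_{\bS_p}\le\const\big\|\{2^{ns}a_n\}\big\|_{\ell^q}\|D\|_{\bS_p}.
\end{equation}

{\it Case 1: $2<p\le\be$.} Use Lemma \ref{constr} with $l=d$, and put
$f=\sum a_ng_n$ and $\bT(t)=(U_1e^{\ri tD},U_2,\dots,U_d)$. Given $b_n\ge0$, let
$De_j=x_je_j$, where $x_j=2^{-(n-1)/p}b_n$ for $2^{n-1}\le j<2^n$ and the remaining
$x_j$ vanish. Then $\|D\|_{\bS_p}=\|\{b_n\}\|_{\ell^p}$. Since
$(e^{-\ri tD}S)^je_0=e^{-\ri t(x_1+\dots+x_j)}e_j$, we have
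$$
(Le_0,e_0)=\ri\sum_na_n\sum_j(x_1+\dots+x_{j_1})\,
\widehat g_n(j)\,(U_1^{j_1}\cdots U_d^{j_d}e_0,e_0).
$$
On the spectrum of $g_n$ we have $x_1+\dots+x_{j_1}\ge2^{(n-1)/p'}b_n$. By (i) and
(ii), $\|L\|_{\bS_p}\ge c\sum2^{ns(d,p)}a_nb_n$. Now \eqref{der} and duality give
\eqref{seq}.

{\it Case 2: $1\le p\le2$.} Use Lemma \ref{constr} with $l=d-1$; if $d=2$, take
instead $g_n(z)=z^{2^n}$ and $U_1=I$, so that (ii) still holds. Put
$$
f=\sum a_nz_1^{2^n}g_n(z_2,\dots,z_d),\qquad
\bT(t)=(e^{\ri tP},U_1,\dots,U_{d-1}).
$$
Then $|(Le_0,e_0)|=\sum2^na_n(g_n(\bU)e_0,e_0)\ge c\sum2^{nd/2}a_n$, and
\eqref{seq} follows.

{\it Case 3: $p<1$ and $d=2$.} Let $P_M$ be the orthogonal projection onto the span
of $e_1,\dots,e_M$, where $M\le2^N$. We have
\begin{equation}
\label{pow}
\frac d{dt}\big(Se^{\ri tP}\big)^M\Big|_{t=0}
=\ri\sum_{a=1}^MS^aPS^{M-a}=\ri P_MS^M.
\end{equation}
Take $f=\sum a_n(z_1z_2)^{2^n}$ and $\bT(t)=(Se^{\ri tP},S^*)$. Then
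$L=\ri\sum a_nP_{2^n}$, so that $\|L\|^p_{\bS_p}\ge\sum2^{n-1}a_n^p$. This gives
\eqref{seq}.

{\it Case 4: $p<1$ and $d\ge3$.} Put $k=2$ if $p\ge2/3$ and $k=\lceil d/2\rceil$
otherwise. Then $s(d,p)=d/2+1+k(1/p-3/2)$, and we can write
$d-1=l_1+\dots+l_{k-1}$ with all $l_i\ge2$. Let $U^{(i)}_\nu$, $g_n^{(i)}$ and
$B_n^{(i)}$ be given by Lemma \ref{constr} with $l=l_i$. Put
$$
f=\sum_na_nz^{2^n}\prod_{i=1}^{k-1}g_n^{(i)}(z_{i,1},\dots,z_{i,l_i}).
$$
We order its $d$ variables as follows: first the $z_{i,\nu}$ with $\nu\ge2$, in
lexicographic order; then $z$; then $z_{1,1},\dots,z_{k-1,1}$.

We work in $\h^{\otimes k}$. For $z_{i,\nu}$ we substitute $U_\nu^{(i)}$ acting on
the $i$th factor. For $z$ we substitute
$(I\otimes\dots\otimes I\otimes S)e^{\ri tD}$, where $D=P\otimes\dots\otimes P$ has
rank one. The computation \eqref{pow} gives
$$
L=\ri\sum_na_n\,B_n^{(1)}\otimes\dots\otimes B_n^{(k-1)}\otimes P_{2^n}S^{2^n}.
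$$
By (iii), this is an orthogonal direct sum, and the $n$th tensor product has
$\bS_p$ quasinorm at least $c\,2^{n\sigma}$, where
$$
\sigma=\frac1p+\sum_{i=1}^{k-1}\Big(\frac{l_i-3}2+\frac1p\Big)=s(d,p).
$$
Hence $\|L\|_{\bS_p}^p\ge c\sum(2^{ns(d,p)}a_n)^p$, and we again obtain
\eqref{seq}. $\bl$

\section{\bf H\"older type estimates and Lipschitz functions}
\label{Hold}

\begin{thm}
\label{Holder}
Let $d\ge2$, $0<\alpha<1$, $s>0$ and $0<p,q\le\be$. Consider, in either setting,
the inequality
\begin{equation}
\label{Hol}
\|f(\bT)-f(\bR)\|_{\bS_p}\le\const\|f\|_{B^s_{\be,q}}\,\delta^\alpha,\qquad
\delta\df\max_k\|T_k-R_k\|_{\bS_p}\le1.
\end{equation}
For $p=\be$, it holds if and only if $s\ge(d-1)/2+\alpha$. For $p<\be$, it holds if
and only if \eqref{cond} is satisfied.
\end{thm}

\Pf Let $p=\be$. We argue as in the one-variable case \cite{AP1}. By Lemma
\ref{rowcol} and Theorem \ref{end},
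$$
\|f_n(\bT)-f_n(\bR)\|\le\const2^{n(d-1)/2}\|f_n\|_{L^\be}\min\{1,2^n\delta\}.
$$
Since $\sum2^{-n\alpha}\min\{1,2^n\delta\}\le\const\delta^\alpha$, the condition is
sufficient. Conversely, take $g_n$ and $\bR=\bU$ from Lemma \ref{constr} with
$l=d$, and let $\bT=(e^{\ri t}U_1,U_2,\dots,U_d)$ with $t=2^{-n}$. On the spectrum
of $g_n$ we have $1\le tj_1<2$. By (i) and (ii),
$$
\re\big((g_n(\bR)-g_n(\bT))e_0,e_0\big)\ge c(1-\cos1)2^{n(d-1)/2}.
$$
Thus \eqref{Hol} forces $2^{n(d-1)/2}\le\const2^{n(s-\alpha)}$ for all $n\ge3$.

Let $p<\be$. Sufficiency follows from Theorem \ref{main}. Conversely, let
$0<\delta\le1$ and apply \eqref{Hol} to the direct sums of
$\lfloor\delta^{-p}\rfloor$ copies of $\bT$ and of $\bR$. Since
$\lfloor\delta^{-p}\rfloor\ge\delta^{-p}/2$, we get \eqref{Lip} for $\delta\le1$.
Only such perturbations were used in \S\,\ref{sharp}. $\bl$

\medskip

We turn to the conjecture on Lipschitz functions. Its self-adjoint counterpart is
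due to the referee of \cite{ANP}. A Lipschitz function on $\T^2$ belongs to
$B^1_{\be,\be}\subset B^{1/2}_{\be,1}$, so the calculus of \S\,\ref{calc} applies to
it.

\begin{thm}
\label{Lipfun}
The function
$$
f(\zeta,\tau)=\frac{(1-\zeta)(1-\tau)}{\big(\sqrt{1-\zeta}+\sqrt{1-\tau}\,\big)^2}
$$
is analytic in the bidisk and extends to a Lipschitz function on its closure. For
no $p\in(0,\be]$ is there a constant $C$ such that
\begin{equation}
\label{no}
\|f(U_1,V)-f(U_2,V)\|_{\bS_p}\le C\|U_1-U_2\|_{\bS_p}
\end{equation}
for all unitary matrices $U_1$, $U_2$ and $V$.
\end{thm}

\Pf Put $u=\sqrt{1-\zeta}$ and $v=\sqrt{1-\tau}$. Their arguments lie in
$[-\pi/4,\pi/4]$, so $|u+v|\ge\max\{|u|,|v|\}$. The partial derivatives of $f$ are
$-v^3/(u+v)^3$ and $-u^3/(u+v)^3$. They are bounded, which proves the first claim.
The extension vanishes if $\zeta=1$ or $\tau=1$.

Assume \eqref{no}. Let $P_j$ and $Q_k$, $1\le j,k\le N$, be the rank one projections
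associated with two orthonormal bases of $\C^N$. Put $U=\sum\zeta_jP_j$ and
$V=\sum\tau_kQ_k$, where $\zeta_j,\tau_k\in\T\setminus\{1\}$. Take $x,y\in\C^N$. On
$\C e_0\oplus\C^N$ consider the skew-adjoint operator
$K=(\cdot,x)e_0-(\cdot,e_0)x$ and the unitary operators
$U(t)=e^{tK}(1\oplus U)e^{-tK}$. Then
$$
U'(0)=\big(\cdot,(U^*-I)x\big)e_0+(\cdot,e_0)(U-I)x,
$$
so that $\|U'(0)\|_{\bS_p}=2^{1/p}\|(I-U)^*x\|$. Next,
$f(U(t),1\oplus V)=\sum f(\zeta_j,\tau_k)e^{tK}P_je^{-tK}Q_k$. Hence
$$
\frac d{dt}\big(f(U(t),1\oplus V)y,e_0\big)\Big|_{t=0}
=(f(U,V)y,x)=\big(Gy,(I-U)^*x\big),
$$
where $G=\sum g(\zeta_j,\tau_k)P_jQ_k$ and $g=v^2/(u+v)^2$. As $I-U$ is invertible,
\eqref{no} implies that $\|G\|\le2^{1/p}C$.

Now let $\zeta_j=\exp(\ri\varepsilon^{2j})$, $\tau_k=\exp(\ri\varepsilon^{2k-1})$ and
$\varepsilon\to0+$. Then $g(\zeta_j,\tau_k)$ tends to $1$ for $k\le j$ and to $0$ for
$k>j$. Therefore $\|\sum_{k\le j}P_jQ_k\|\le2^{1/p}C$. The bases were arbitrary, so
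the triangular truncation of every unitary matrix has norm at most $2^{1/p}C$. By
convexity, the same is true for every contractive matrix. This is impossible,
since the norm of triangular truncation on $N\times N$ matrices grows like
$\log N$, see \cite{KP}. $\bl$

\section{\bf Open problems}
\label{open}

{\bf Individual functions.} Theorem \ref{main} is final within the scale
$B^s_{\be,q}$, but it does not describe all functions $f$ for which
$\bT\mapsto f(\bT)$ is Lipschitz in $\bS_p$. Is there a usable description for some
$p$?

\medskip

{\bf The constants near $p=2$.} The best constant in \eqref{Lip} with $s=s(d,p)$
and $q=p'$ must tend to infinity as $p\downarrow2$, because the estimate is false
for $p=q=2$ and $s=d/2$. We do not know its exact order of growth.

\end{document}
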